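\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}

\title[Telescopers for multiple integrals]{The existence of telescopers for multiple integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
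We give a necessary and sufficient condition for a \(\partial\)-finite function of one discrete parameter and \(d\) integration variables to have a telescoper: its residues along the polar hypersurfaces that move with the parameter must be exact. For \(d\le 2\) this yields an algorithm that decides whether a telescoper exists. For every \(d\ge 3\) we reduce Hilbert's tenth problem over \(\QQ\) to the same question. By the recent negative solution of that problem, the existence of telescopers is therefore decidable if and only if \(d\le 2\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(k\) be a field of characteristic zero, let \(F=k(t)\), and let \(K=F(x_1,\dots,x_d)\) with \(d\geq 1\). Denote by \(\sigma\) the automorphism of \(K\) over \(k(x_1,\dots,x_d)\) given either by \(t\mapsto t+1\) or by \(t\mapsto qt\), where \(q\in k^*\) is not a root of unity. Consider the Ore algebra
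\[
R=K\langle S,\partial_1,\dots,\partial_d\rangle,\qquad Sa=\sigma(a)S,\qquad \partial_i a=a\partial_i+\frac{\partial a}{\partial x_i}\quad(a\in K),
\]
in which \(S,\partial_1,\dots,\partial_d\) commute. A left \(R\)-module \(M\) is \emph{\(\partial\)-finite} if \(\dim_K M<\infty\), and a function \(f\) is \(\partial\)-finite if \(Rf\) is, see \cite{CS98}. A \emph{telescoper} of \(f\in M\) is a non-zero operator \(T\in F\langle S\rangle\) such that
\begin{equation}\label{eq:telescoper}
Tf=\partial_1g_1+\dots+\partial_dg_d\quad\textnormal{for some}\quad g_1,\dots,g_d\in M.
\end{equation}
For a function \(f\) one takes \(M=Rf\). Integrating \eqref{eq:telescoper} over a suitable domain gives a linear recurrence for \(\int f\,dx_1\cdots dx_d\). This is the method of creative telescoping.

Telescopers exist for holonomic functions \cite{Zei90}, and they can be computed, see \cite{OT01, BCL25}. With a discrete parameter, however, a \(\partial\)-finite function need not be holonomic, and already \(1/(x_1-t)\) has no telescoper. Algorithms for \(\partial\)-finite input, such as those in \cite{Chy00, BCLS18}, try operators of increasing order and run forever when there is nothing to find. The \emph{existence problem} asks to decide in advance whether a telescoper exists.

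For single sums, this problem was solved by Abramov \cite{Abr03} for hypergeometric terms and by Du \cite{Du23} for P-recursive sequences. For single integrals, it was solved by Chen and Singer \cite{CS12} for rational functions and by Chen, Chyzak, Feng, Fu and Li \cite{CCFFL15} for mixed hypergeometric terms, which have rank one. With several summation or integration variables, there are solutions for rational functions of three variables \cite{CDWZ21, CFMS21} and for multiple sums of rational functions \cite{CDF22}. For \(\partial\)-finite functions, Chen, Kauers and Koutschan gave a sufficient condition and asked for a necessary and sufficient one \cite[\S 5]{CKK14}. We are not aware of a published answer for multiple integrals of functions of arbitrary rank.

In this work we settle the existence problem for integrals, for all \(\partial\)-finite modules and all \(d\). There is no restriction on the rank or on the singularities.
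\begin{enumerate}[i)]
\item An element has a telescoper if and only if its residues along finitely many hypersurfaces, those that move with \(t\), are exact (Theorem~\ref{thm:criterion}).
\item For \(d\le 2\) and \(k\) finitely generated over \(\QQ\), Algorithm~\ref{alg} decides whether a telescoper exists (Theorem~\ref{thm:algorithm}).
\item For every \(d\ge 3\) there is no such algorithm, even for functions that are quadratic polynomials in elliptic integrals with algebraic coefficients (Corollary~\ref{cor:threshold}).
\end{enumerate}
Double integrals are a borderline case. One can decide whether they have a telescoper, and find one if so, but one cannot compute a telescoper of minimal order (Corollary~\ref{cor:minimal}).

The negative statements follow from an unconditional reduction, Theorem~\ref{thm:reduction}, together with the undecidability of Hilbert's tenth problem over \(\QQ\). The latter is proved in the recent preprints \cite{OAI26, BB26}, and we use it as a black box.

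Some of the ingredients are classical. The use of an extreme pole in an orbit of the shift goes back to Abramov, and the use of residues as obstructions follows \cite{CS12, CDWZ21}. To apply them in arbitrary rank we construct a canonical lattice in \(M\). The relation between exact rational \(2\)-forms and curves on a surface is due to Picard \cite{PS06}, see also \cite{Gro66}. We use it with coefficients in a unipotent connection, chosen so that the relevant curves are indexed by the rational points of a prescribed variety. Hilbert's tenth problem over \(\ZZ\) has been applied to linear partial differential equations in many variables, see for instance \cite{AP12}.

In Section~\ref{sec:residues} we construct the lattice and prove the criterion. Section~\ref{sec:algorithm} contains the algorithm and the proof of its correctness. The reduction for triple integrals is carried out in Section~\ref{sec:triple}, which ends with some examples.

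\section{Lattices and residues}\label{sec:residues}

We write \(x=(x_1,\dots,x_d)\). For a module \(M\) over \(F[\partial_1,\dots,\partial_d]\) we set
\[
\partial M=\partial_1M+\dots+\partial_dM,\qquad H(M)=M/\partial M,
\]
and we call the elements of \(\partial M\) \emph{exact}. The same term is used for any other number of variables. With no variables, only \(0\) is exact.

Let \(M\) be \(\partial\)-finite of dimension \(r\). The subspaces \(S^jM\) form a decreasing chain of submodules, so \(S\) is bijective on \(S^rM\). If \(\sum c_jS^j\) is a telescoper of \(f\in M\), then \(\sum\sigma^r(c_j)S^j\) is a telescoper of \(S^rf\in S^rM\). Conversely, if \(T\) is a telescoper of \(S^rf\), then \(TS^r\) is one of \(f\). We may thus replace \((M,f)\) by \((S^rM,S^rf)\). \emph{In this section we assume that \(S\) is bijective on \(M\).}

\subsection{Moving primes}

A \emph{moving prime} is an irreducible polynomial \(p\in k[t,x]\), taken up to a scalar, that lies neither in \(k[t]\) nor in \(k[x]\). Let \(A\subset K\) be the ring of fractions with a denominator of the form \(a(t)h(x)\), where \(a\in k[t]\) and \(h\in k[x]\). It is a localization of \(k(x)[t]\), hence a principal ideal domain, and its maximal ideals are generated by the moving primes. The local ring \(A_p\) consists of the fractions whose denominator is prime to \(p\).

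\begin{lemma}\label{lem:orbits}
The automorphism \(\sigma\) permutes the moving primes, and all its orbits are infinite.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that \(\sigma^m p\) is a scalar multiple of \(p\), with \(m>0\). Then the finite set of roots of \(p\in k(x)[t]\) is stable under \(t\mapsto t+m\), respectively under \(t\mapsto q^mt\). This is impossible in the first case. In the second case it forces \(p=t\), which is not moving.
\end{proof}

Fix a moving prime \(p\). After renumbering the variables, \(p'=\partial p/\partial x_d\) is non-zero. It is not divisible by \(p\), so it is a unit of \(A_p\). Define
\[
\delta=\frac{1}{p'}\,\partial_d,\qquad \delta_j=\partial_j-\frac{\partial p}{\partial x_j}\,\delta\quad(1\le j<d).
\]
These are the partial derivatives for the transcendence basis \(p,x_1,\dots,x_{d-1}\) of \(K\) over \(F\). They commute as derivations of \(K\), and therefore also as elements of \(R\). For \(g\in M\) one has
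\[
p'\delta g=\partial_dg,\qquad p'\delta_jg=\partial_j(p'g)-\partial_d\Big(\frac{\partial p}{\partial x_j}\,g\Big).
\]
Consequently,
\begin{equation}\label{eq:coordinates}
\partial M=p'\,(\delta M+\delta_1M+\dots+\delta_{d-1}M).
\end{equation}

\subsection{The canonical lattice}

A \emph{smooth lattice at \(p\)} is a finitely generated \(A_p\)-submodule of \(M\) that spans \(M\) over \(K\) and is stable under \(\partial_1,\dots,\partial_d\). The next result says that all singularities of \(M\) along moving primes are apparent.

\begin{proposition}\label{prop:lattice}
For every moving prime \(p\) there is a unique smooth lattice \(\Lambda_p\) at \(p\), and \(S\Lambda_p=\Lambda_{\sigma p}\). The intersection \(\Lambda=\bigcap_p\Lambda_p\) is a free \(A\)-module of rank \(r\), stable under \(S\) and the \(\partial_i\), and
\begin{equation}\label{eq:partial-fractions}
M/\Lambda\cong\bigoplus_p M/\Lambda_p.
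\end{equation}
\end{proposition}

\begin{proof}
Let \(\Lambda_p\) and \(\Lambda'_p\) be smooth lattices at \(p\). Let \(m\ge0\) be minimal with \(\Lambda'_p\subseteq p^{-m}\Lambda_p\). If \(m>0\), there is \(v\in\Lambda_p\setminus p\Lambda_p\) with \(p^{-m}v\in\Lambda'_p\). Then
\begin{equation}\label{eq:pole}
\delta(p^{-m}v)=-mp^{-m-1}v+p^{-m}\delta v
\end{equation}
lies in \(\Lambda'_p\) but not in \(p^{-m}\Lambda_p\), a contradiction. Hence \(\Lambda'_p\subseteq\Lambda_p\), and uniqueness follows by symmetry.

Fix a basis of \(M\), and let \(\Lambda^0\) be its \(A\)-span. For all but finitely many \(p\), the matrices of the \(\partial_i\) in this basis have entries in \(A_p\), so \(A_p\Lambda^0\) is a smooth lattice. Given any \(p\), Lemma~\ref{lem:orbits} provides \(m\geq 0\) such that \(\sigma^mp\) is not among the exceptions. Since \(S\) commutes with the \(\partial_i\), the module \(S^{-m}\Lambda_{\sigma^mp}\) is a smooth lattice at \(p\). This proves existence, and uniqueness gives \(S\Lambda_p=\Lambda_{\sigma p}\). In particular \(\Lambda\) is stable under \(S\) and the \(\partial_i\).

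Since \(\Lambda_p=A_p\Lambda^0\) for almost all \(p\), there is a non-zero \(a\in A\) such that \(aA_p\Lambda^0\subseteq\Lambda_p\subseteq a^{-1}A_p\Lambda^0\) for all \(p\). Then \(a\Lambda^0\subseteq\Lambda\subseteq a^{-1}\Lambda^0\), so \(\Lambda\) is free of rank \(r\). Partial fractions give \(M/a\Lambda^0\cong\bigoplus_pM/aA_p\Lambda^0\). Thus the natural map \(M\to\bigoplus_pM/\Lambda_p\) is well defined and surjective, and its kernel is \(\Lambda\).
\end{proof}

The elements of \(\Lambda\) play the role of the proper terms in Abramov's criterion.

\begin{lemma}\label{lem:proper}
Every \(f\in\Lambda\) has a telescoper.
\end{lemma}

\begin{proof}
Let \(e_1,\dots,e_r\) be an \(A\)-basis of \(\Lambda\). Choose a non-zero \(h\in k[x]\) such that the coordinates of \(f\), \(Se_j\) and \(\partial_ie_j\) lie in \(h^{-1}F[x]\). As \(\sigma(h)=h\), the module \(M'=\bigoplus_jF[x,h^{-1}]e_j\) contains all \(S^mf\), \(m\ge0\). It is also stable under the \(\partial_i\). For a large integer \(c\), the spaces
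\[
\Gamma_m=\Big\{h^{-m}\sum_jv_je_j\ \Big|\ v_j\in F[x],\ \deg v_j\le cm\Big\}
\]
form an exhaustive increasing filtration of \(M'\), with \(x_i\Gamma_m+\partial_i\Gamma_m\subseteq\Gamma_{m+1}\) and \(\dim_F\Gamma_m=O(m^d)\). By Bernstein's theorems, a module over the Weyl algebra with such a filtration is holonomic, and \(H(M')\) is then finite-dimensional over \(F\), see \cite[Chapter 1, \S 5 and Theorem 6.1]{Bjo79}. A linear relation among the classes of the \(S^mf\) gives a telescoper.
\end{proof}

\subsection{Residues}

Set \(M_p=\Lambda_p/p\Lambda_p\). The field \(A_p/pA_p\) is a finite extension of \(F(x_1,\dots,x_{d-1})\). The operators \(\delta_j\) commute with \(p\), so they act on \(M_p\). In this way \(M_p\) is a finite-dimensional differential module in the variables \(x_1,\dots,x_{d-1}\), whose exact elements are those of \(\sum_{j<d}\delta_jM_p\). For \(f\in M\) and \(m\ge1\) with \(p^mf\in\Lambda_p\), define
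\begin{equation}\label{eq:residue}
\Res_pf=\frac{1}{(m-1)!}\,\delta^{m-1}\Big(\frac{p^mf}{p'}\Big)\bmod p\Lambda_p\ \in M_p.
\end{equation}

\begin{lemma}\label{lem:residue}
The element \(\Res_pf\) does not depend on \(m\). It is exact if and only if \(f\in\Lambda_p+\partial M\).
\end{lemma}

\begin{proof}
Let \(Q=M/\Lambda_p\) and \(Q_m=p^{-m}\Lambda_p/\Lambda_p\). By \eqref{eq:pole}, \(\delta\) induces a bijection \(Q_m/Q_{m-1}\to Q_{m+1}/Q_m\) for every \(m\ge1\). Therefore
\[
Q=Q_1\oplus\delta Q.
\]
The summands are the kernel and the image of the Euler operator \(v\mapsto\delta(pv)\), as in Kashiwara's description of modules supported on a hypersurface. Both are stable under the \(\delta_j\), and multiplication by \(p\) identifies \(Q_1\) with \(M_p\) compatibly with the \(\delta_j\).

Repeated use of \eqref{eq:pole} gives
\[
p^{-m}v\equiv\frac{1}{(m-1)!}\,p^{-1}\delta^{m-1}v\pmod{\delta M}\qquad(v\in\Lambda_p).
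\]
So \(\Res_pf\) is the component of \(f/p'\) in \(Q_1\), which is independent of \(m\). It is exact if and only if the class of \(f/p'\) lies in \(\delta Q+\sum_j\delta_jQ\). We conclude by \eqref{eq:coordinates}, because \(p'\Lambda_p=\Lambda_p\).
\end{proof}

\subsection{The criterion}

We can now describe the elements that have a telescoper.

\begin{theorem}\label{thm:criterion}
Let \(M\) be a \(\partial\)-finite module on which \(S\) is bijective, and let \(f\in M\). The following are equivalent:
\begin{enumerate}[i)]
\item \(f\) has a telescoper;
\item \(f\in\Lambda+\partial M\);
\item \(\Res_pf\) is exact in \(M_p\) for every moving prime \(p\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \([f]_p\) be the class of \(f\) in \(H(M/\Lambda_p)\). It vanishes for almost all \(p\). By \eqref{eq:partial-fractions}, condition ii) means that \([f]_p=0\) for all \(p\). By Lemma~\ref{lem:residue}, so does condition iii). Moreover, ii) implies i) by Lemma~\ref{lem:proper}, since \(\partial M\) is stable under \(F\langle S\rangle\).

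Suppose that some \([f]_p\) is non-zero. By Lemma~\ref{lem:orbits}, we can choose such a \(p\) with \([f]_{\sigma^jp}=0\) for all \(j>0\). By Proposition~\ref{prop:lattice}, \(S\) induces a bijection from the space \(H(M/\Lambda_p)\) to \(H(M/\Lambda_{\sigma p})\), and likewise for every other moving prime. For \(T=\sum_{j=0}^mc_jS^j\in F\langle S\rangle\) with \(c_m\ne0\), we obtain
\[
[Tf]_{\sigma^mp}=\sum_{j=0}^mc_jS^j[f]_{\sigma^{m-j}p}=c_mS^m[f]_p\neq0.
\]
Thus \(Tf\) is not exact, and \(f\) has no telescoper.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

From now on \(k\) is an explicitly given finitely generated extension of \(\QQ\), so that polynomials over \(k\) and \(F\) can be factored. A \(\partial\)-finite module is given by the matrices of \(S,\partial_1,\dots,\partial_d\) in a basis. For \(M=Rf\), one passes between these matrices and generators of the annihilator of \(f\) by Gr\"obner bases and linear algebra, see \cite{CS98}.

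\subsection{Exactness in one variable}\label{ssec:one-variable}

In a differential module over \(F(x_1)\), an element with coordinate vector \(b\) is exact if and only if the system
\[
\frac{dv}{dx_1}+Cv=b
\]
has a solution with entries in \(F(x_1)\). Here \(C\) is the matrix of the derivation. To decide this, introduce one more unknown \(c\) and consider the homogeneous system \(dv/dx_1+Cv=cb\), \(dc/dx_1=0\). An \(F\)-basis of the rational solutions of a homogeneous linear differential system can be computed, see \cite{Bar99}. The element is exact if and only if some member of this basis has \(c\ne0\).

\subsection{The decision procedure}

For \(d\le2\), the residues in Theorem~\ref{thm:criterion} depend on at most one variable. The lattices \(\Lambda_p\) need not be computed, since a power of \(S\) moves \(p\) to a prime at which the given basis already spans the smooth lattice.

\begin{algorithm}(Existence of a telescoper)\label{alg}
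\begin{algorithmic}[1]
\REQUIRE A \(\partial\)-finite module \(M\) with \(d\le2\), and \(f\in M\).
\ENSURE \textbf{true} if \(f\) has a telescoper, and \textbf{false} otherwise.
\STATE \((M,f)\gets(S^rM,S^rf)\), where \(r=\dim_KM\); choose a basis \((e_j)\) of the new \(M\)
\STATE \(\Delta\gets\) a common denominator in \(k[t,x]\) of the coordinates of the \(\partial_ie_j\)
\STATE \(\Pi\gets\) the moving primes dividing \(\Delta\) or a denominator of a coordinate of \(f\)
\FOR{\(p\in\Pi\)}
  \STATE \(m\gets\) the least integer \(m\ge0\) such that \(\sigma^mp\) does not divide \(\Delta\)
  \STATE \(b\gets\Res_{\sigma^mp}(S^mf)\), computed by \eqref{eq:residue} in the basis \((e_j)\)
  \IF{\(b\) is not exact in \(M_{\sigma^mp}\)}
    \RETURN \FALSE
  \ENDIF
\ENDFOR
\RETURN \TRUE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg} terminates, and it returns \textnormal{\textbf{true}} exactly when \(f\) has a telescoper.
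\end{theorem}

\begin{proof}
Line 1 makes \(S\) bijective without changing the answer, as we saw at the beginning of Section~\ref{sec:residues}. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:residue}, we have to test whether \(f\in\Lambda_p+\partial M\) for every moving prime \(p\).

If \(p\) does not divide \(\Delta\), then \(\Lambda_p=\bigoplus_jA_pe_j\) by uniqueness of the smooth lattice. In particular \(f\in\Lambda_p\) for \(p\notin\Pi\), so only the primes in Line 3 need to be tested.

For \(p\in\Pi\), the integer in Line 5 exists by Lemma~\ref{lem:orbits}. Put \(\tilde p=\sigma^mp\). The bijection \(S^m\) maps \(\Lambda_p+\partial M\) onto \(\Lambda_{\tilde p}+\partial M\). Hence the condition at \(p\) holds if and only if the element \(b\) of Line 6 is exact. Since \((e_j)\) is a basis of \(\Lambda_{\tilde p}\), formula \eqref{eq:residue} computes \(b\) by differentiating and then reducing coordinates modulo \(\tilde p\).

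If \(d=1\), Line 7 tests whether \(b\neq0\). If \(d=2\), number the variables so that \(\nu=\deg_{x_2}\tilde p>0\). The elements \(x_2^ie_j\) with \(0\le i<\nu\) form a basis of \(M_{\tilde p}\) over \(F(x_1)\). The matrix of \(\delta_1\) in this basis is obtained by reduction modulo \(\tilde p\), and Line 7 is decided as in \S\ref{ssec:one-variable}.
\end{proof}

When the answer is positive, a telescoper can be found by enumerating the candidates \((T,g_1,\dots,g_d)\) in \eqref{eq:telescoper}.

\begin{remark}
The algorithm also applies to double integrals with several discrete parameters. The ideal of telescoping relations is \(\partial\)-finite if and only if it contains a non-zero operator in each shift separately. Each of these conditions is an instance of our problem, with the other parameters adjoined to \(k\).
\end{remark}

\section{Triple integrals}\label{sec:triple}

For \(d=3\), the residues in Theorem~\ref{thm:criterion} depend on two variables. We now show that their exactness can express an arbitrary Diophantine condition over \(\QQ\). In this section \(x\) and \(y\) denote the variables \(x_1\) and \(x_2\).

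\subsection{Modules of elliptic integrals}

Consider the elliptic curve
\[
E:\ w^2=P(X),\qquad P(X)=X(X-1)(X-3).
\]
Its \(j\)-invariant \(21952/9\) is not an integer, so \(\End(E_\CC)=\ZZ\). Let \(\omega=dX/w\) and \(\eta=X\,dX/w\). The only pole of \(\eta\) is at infinity, and its residue is zero. The classes \([\omega],[\eta]\) form a basis of \(H^1(E,\CC)\).

Fix \(N\ge1\). Put \(X_0=y\) and \(X_i=x+4i\) for \(1\le i\le N\), and let
\[
L=\QQ(x,y,w_0,\dots,w_N),\qquad w_i^2=P(X_i).
\]
The polynomials \(P(X_i)\) are squarefree and pairwise coprime. So \(L\) has degree \(2^{N+1}\) over \(\QQ(x,y)\), and the same holds after extending the constants to \(\CC\). Let \(B\) be the smooth projective curve with function field \(\QQ(x,w_1,\dots,w_N)\). Then \(L\) is the function field of the surface \(Y=B\times E\), where the second factor has coordinates \((y,w_0)\). Each pair \((X_i,w_i)\) defines a morphism \(\pi_i:Y\to E\). We set \(\omega_i=\pi_i^*\omega\) and \(\eta_i=\pi_i^*\eta\) for \(0\le i\le N\), and
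\[
\theta_i=\omega_0\wedge\eta_i+\omega_i\wedge\eta_0=\frac{y-X_i}{w_0w_i}\,dx\wedge dy\qquad(1\le i\le N).
\]
These forms are regular on \(U=B^\circ\times E^\circ\), where \(B^\circ\) and \(E^\circ\) are the affine curves on which \(x\) and \(y\) are finite. Cohomology always refers to the complex points.

\begin{lemma}\label{lem:independent}
The classes of \(\omega_1,\eta_1,\dots,\omega_N,\eta_N\) in \(H^1(B,\CC)\) are linearly independent. So are the classes of \(\theta_1,\dots,\theta_N\) in \(H^2(U,\CC)\).
\end{lemma}

\begin{proof}
Pull-back by a non-constant map of smooth projective curves is injective on cohomology, so each pair \([\omega_i],[\eta_i]\) is independent. The involution \(w_i\mapsto-w_i\) of \(B\) changes the sign of this pair and fixes the other pairs. This gives the first claim. The second follows from the K\"unneth formula, because \(H^1(B,\CC)\) and \(H^1(E,\CC)\) inject into \(H^1(B^\circ,\CC)\) and \(H^1(E^\circ,\CC)\).
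\end{proof}

Extend \(\partial_x\) and \(\partial_y\) to the polynomial ring \(L[u_0,\dots,u_N]\) by the rule \(du_i=\omega_i\). They still commute, since the \(\omega_i\) are closed. For a \(\QQ\)-vector space \(W\) of quadratic forms in \(u_0,\dots,u_N\), define
\[
V=\QQ\oplus\QQ u_0\oplus\dots\oplus\QQ u_N\oplus W,\qquad\mathcal M_W=L\otimes_\QQ V.
\]
The space \(V\) is stable under the \(\partial/\partial u_i\). Hence \(\mathcal M_W\) is a finite-dimensional differential module over \(\QQ(x,y)\), and its matrices can be computed from a basis of \(W\).

\begin{remark}
No non-trivial linear combination of the \(\omega_i\) is the differential of a rational function on \(Y\). By Ostrowski's theorem \cite{Ost46}, the elliptic integrals \(\int\omega_i\) are then algebraically independent over \(\CC(Y)\). The substitution \(u_i=\int\omega_i\) thus identifies \(\mathcal M_W\) with a space of germs of meromorphic functions.
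\end{remark}

\subsection{Exact forms}

For \(a=(a_1,\dots,a_N)\) we write
\[
\ell_a=u_0+\sum_{i=1}^Na_iu_i,\qquad\omega_a=d\ell_a=\omega_0+\sum_{i=1}^Na_i\omega_i,\qquad\eta_a=\eta_0+\sum_{i=1}^Na_i\eta_i.
\]
The wedge product of two \(1\)-forms from the same factor of \(Y\) vanishes, so
\begin{equation}\label{eq:wedge}
\omega_a\wedge\eta_a=\sum_{i=1}^Na_i\theta_i.
\end{equation}
Suppose that \(a\in\QQ^N\), and let \(m\neq0\) be an integer with \(ma\in\ZZ^N\). The group law of \(E\) defines a surjective morphism
\[
\psi=m\pi_0+\sum_{i=1}^N(ma_i)\pi_i:Y\longrightarrow E.
\]
Pull-back of invariant forms, and of classes in \(H^1(E,\CC)\), is additive in the morphism. Therefore
\begin{equation}\label{eq:additive}
\psi^*\omega=m\omega_a,\qquad\psi^*[\eta]=m[\eta_a].
\end{equation}
The next lemma is a form of the addition theorem for integrals of the second kind.

\begin{lemma}\label{lem:addition}
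For every \(a\in\QQ^N\) there is \(\xi\in L\) such that
\[
\ell_a^2\sum_{i=1}^Na_i\theta_i=-d\big(\xi\,\ell_a^2\,\omega_a\big).
\]
\end{lemma}

\begin{proof}
The closed form \(\eta_a-\frac1m\psi^*\eta\) is regular on some affine open set \(U'\subset Y\) defined over \(\QQ\). By \eqref{eq:additive}, its class in \(H^1(U',\CC)\) is zero. The cohomology of a smooth affine variety is computed by its regular algebraic forms \cite{Gro66}, so this form equals \(d\xi\) with \(\xi\in\CC\otimes_\QQ\mathcal O(U')\). Applying a \(\QQ\)-linear projection \(\CC\to\QQ\), we may take \(\xi\in L\).

Since \(m\omega_a\wedge\psi^*\eta=\psi^*(\omega\wedge\eta)=0\), we get \(\omega_a\wedge\eta_a=\omega_a\wedge d\xi\). The lemma follows from \eqref{eq:wedge}, because \(\ell_a^2\omega_a=\ell_a^2\,d\ell_a\) is closed.
\end{proof}

This primitive has coefficients in \(\mathcal M_W\) as soon as \(a\) belongs to
\[
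Z(W)=\{a\in\QQ^N\ |\ \ell_a^2\in W\}.
\]
To show that these primitives account for all exact combinations of the \(\theta_i\), we need to know on which curves the \(\omega_i\) become dependent.

\begin{lemma}\label{lem:curves}
Let \(C\subset U_\CC\) be an irreducible closed curve that dominates \(B\). Suppose that \(\omega_0,\dots,\omega_N\) are linearly dependent on its smooth projective model \(\widetilde C\). Then, up to a scalar, the only relation is \(\omega_a=0\) for some \(a\in\QQ^N\). Moreover, the class \([C]\in H^2(U,\CC)\) is a multiple of \(\sum_ia_i[\theta_i]\).
\end{lemma}

\begin{proof}
The forms \(\omega_1,\dots,\omega_N\) remain independent on \(\widetilde C\), since \(\widetilde C\to B\) is not constant. So the relation is unique up to a scalar, and it involves \(\omega_0\).

Consider the homomorphism from the Jacobian of \(\widetilde C\) to \(E^{N+1}\) induced by \((\pi_0,\dots,\pi_N)\). A non-zero invariant form pulls back to zero, so the image is a proper abelian subvariety. By Poincar\'e's reducibility theorem, it is killed by a non-zero homomorphism \(E^{N+1}\to E\). As \(\End(E_\CC)=\ZZ\), there are integers \(m_0,\dots,m_N\), not all zero, such that \(\psi=\sum_im_i\pi_i\) is constant on \(C\). Then \(\sum_im_i\omega_i=0\) on \(\widetilde C\). Hence \(m_0\ne0\), and the relation is \(\omega_a=0\) with \(a_i=m_i/m_0\).

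The closure \(\overline C\subset Y\) is a component of a fiber of \(\psi\). This fiber is a torsor over \(B\) under the finite group \(E[m_0]\), which acts by translation on the second factor of \(Y\). So the fiber is reduced, and translations permute its components transitively. Translations act trivially on cohomology. It follows that \([\overline C]\) is a multiple of the pull-back by \(\psi\) of the class of a point. The class \([\omega]\cup[\eta]\) spans \(H^2(E,\CC)\), so \([\overline C]\) is a multiple of \([\omega_a]\cup[\eta_a]\) by \eqref{eq:additive}. Now restrict to \(U\) and use \eqref{eq:wedge}.
\end{proof}

\begin{proposition}\label{prop:exact}
Let \(\beta_1,\dots,\beta_N\in W\) and \(\Omega=\sum_i\beta_i\theta_i\). The following are equivalent:
\begin{enumerate}[i)]
\item \(\Omega\) is the differential of a \(1\)-form with coefficients in \(\mathcal M_W\);
\item \(\Omega\) is the differential of a \(1\)-form with coefficients in \(\CC(Y)\otimes_\QQ V\);
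\item \((\beta_1,\dots,\beta_N)\) lies in the \(\QQ\)-span of the vectors \((a_1\ell_a^2,\dots,a_N\ell_a^2)\), \(a\in Z(W)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:addition} shows that iii) implies i), and i) trivially implies ii). Assume ii).

The \(\omega_i\) are regular on \(Y\), so \(d\) is an integrable connection on \(\mathcal O_Y\otimes V\) without singularities. Let \(\mathbb V\) be its local system of holomorphic horizontal sections. Taking the quadratic part in \(u_0,\dots,u_N\) is a morphism to the trivial connection \(\mathcal O_Y\otimes W\). It induces a morphism \(\tau\) from \(\mathbb V\) to the constant sheaf \(W_\CC\). The closed form \(\Omega\) has a class \([\Omega]\in H^2(U,\mathbb V)\), and
\[
\tau[\Omega]=\sum_i[\theta_i]\otimes\beta_i\in H^2(U,\CC)\otimes W.
\]

By assumption, there is a reduced curve \(D\subset U_\CC\) such that \([\Omega]\) vanishes on \(U\setminus D\). So \([\Omega]\) is the image of a class with supports \(\gamma\in H^2_D(U,\mathbb V)\). For each irreducible component \(C\) of \(D\), put \(C^\circ=C\setminus\operatorname{Sing}D\). Restriction and the Thom isomorphism give a map
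\[
H^2_D(U,\mathbb V)\longrightarrow H^2_{D\setminus\operatorname{Sing}D}(U\setminus\operatorname{Sing}D,\mathbb V)\cong\bigoplus_CH^0(C^\circ,\mathbb V),
\]
which is natural in the local system. Let \((v_C)\) be the image of \(\gamma\). For constant coefficients this map is an isomorphism, since the classes of the components form a basis of \(H^2_D(U,\CC)\). Applying \(\tau\), we obtain
\begin{equation}\label{eq:cycle}
\sum_i[\theta_i]\otimes\beta_i=\sum_C[C]\otimes\tau(v_C).
\end{equation}

If \(C\) is a fiber of \(U\to B^\circ\), then \([C]=0\), because \(H^2(B^\circ,\CC)=0\). Suppose then that \(C\) dominates \(B\) and that \(\tau(v_C)\neq0\). Write
\[
v_C=\sum_{i,j=0}^Nc_{ij}u_iu_j+\sum_{i=0}^Nb_iu_i+b,
\]
where \((c_{ij})\) is a non-zero constant symmetric matrix and \(b_i,b\) are single-valued holomorphic functions on \(C^\circ\). The coefficient of \(u_i\) in the equation \(dv_C=0\) gives
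\[
2\sum_jc_{ij}\,\omega_j=-db_i\quad\textnormal{on}\quad C^\circ.
\]
The left-hand side extends to a holomorphic form on \(\widetilde C\). All its periods vanish, since \(H_1(C^\circ,\ZZ)\to H_1(\widetilde C,\ZZ)\) is surjective. So this form is zero.

By Lemma~\ref{lem:curves}, there is \(a\in\QQ^N\) such that every row of \((c_{ij})\) is a multiple of \((1,a_1,\dots,a_N)\). By symmetry, \(\tau(v_C)=c_{00}\ell_a^2\) with \(c_{00}\neq 0\). Thus \(\ell_a^2\) is a rational element of \(W_\CC\), which means that \(a\in Z(W)\). The same lemma shows that \([C]\otimes\tau(v_C)\) is a multiple of \(\sum_i[\theta_i]\otimes a_i\ell_a^2\).

The \([\theta_i]\) are independent by Lemma~\ref{lem:independent}. Comparing their coefficients in \eqref{eq:cycle} gives iii) with the \(\CC\)-span in place of the \(\QQ\)-span. All the vectors involved are rational, so iii) follows.
\end{proof}

\subsection{The reduction}

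We apply Proposition~\ref{prop:exact} to the single function
\[
g=\frac{(y-x-4)\,u_0^2}{w_0w_1},\qquad\textnormal{for which}\qquad g\,dx\wedge dy=u_0^2\,\theta_1.
\]
The Diophantine equation enters only through \(W\).

\begin{lemma}\label{lem:encoding}
Given a polynomial \(\Phi\) with integer coefficients, one can compute \(N\) and \(W\), with \(u_0^2\in W\), such that the following are equivalent:
\begin{enumerate}[i)]
\item \(\Phi\) has a rational zero;
\item \(g\) is exact in \(\mathcal M_W\);
\item \(g\) is exact in \(F(x,y)\otimes_{\QQ(x,y)}\mathcal M_W\).
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a new unknown for each product needed to evaluate \(\Phi\). This gives polynomials \(\Phi_1,\dots,\Phi_s\in\ZZ[z_1,\dots,z_n]\) of degree at most two that have a common rational zero if and only if \(\Phi\) has a rational zero. Set \(N=n+2\) and
\[
G_0(a)=a_2-a_1^2,\qquad G_j(a)=a_2^2\,\Phi_j(a_3/a_2,\dots,a_N/a_2)\quad(1\le j\le s).
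\]
These are polynomials of degree at most two that vanish at \(a=0\). The coefficients of \(\ell_a^2\) are, up to factors of \(2\), the monomials of degree at most two in \(a\). Hence there is a unique linear functional \(\lambda_j\) on quadratic forms with \(\lambda_j(\ell_a^2)=G_j(a)\). Let \(W=\bigcap_{j=0}^s\ker\lambda_j\). Then \(u_0^2\in W\), and \(Z(W)\) is the set of common rational zeros of \(G_0,\dots,G_s\).

Assume i), and let \(z\in\QQ^n\) be a common zero of the \(\Phi_j\). For every \(c\in\QQ\), the point \(a(c)=(c,c^2,c^2z_1,\dots,c^2z_n)\) lies in \(Z(W)\). The vector
\[
\big(a_1(c)\ell_{a(c)}^2,\dots,a_N(c)\ell_{a(c)}^2\big)
\]
is a polynomial in \(c\), so each of its coefficients lies in the span of its values. The coefficient of \(c\) is \((u_0^2,0,\dots,0)\). By Proposition~\ref{prop:exact}, \(g\,dx\wedge dy=d(g_1\,dy-g_2\,dx)\) with \(g_1,g_2\in\mathcal M_W\). This is ii), and ii) clearly implies iii).

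Assume iii). The field \(F\) is finitely generated over \(\QQ\), so it embeds into \(\CC\). Then \(u_0^2\theta_1\) satisfies condition ii) of Proposition~\ref{prop:exact}. It follows that \(u_0^2\) is a linear combination of the forms \(a_1\ell_a^2\) with \(a\in Z(W)\). In particular, some \(a\in Z(W)\) has \(a_1\ne0\). For this point \(a_2=a_1^2\neq0\), and \((a_3/a_2,\dots,a_N/a_2)\) is a common rational zero of the \(\Phi_j\).
\end{proof}

For a function, the elements \(g_i\) in \eqref{eq:telescoper} must lie in the module generated by that function. The following variant of the cyclic vector lemma lets us take this module to be all of \(\mathcal M_W\).

\begin{lemma}\label{lem:cyclic}
One can compute \(h\in\mathcal M_W\) such that \(\tilde g=g+\partial_xh\) generates \(\mathcal M_W\) over \(\QQ(x,y)\langle\partial_x\rangle\).
\end{lemma}

\begin{proof}
Identify \(\mathcal M_W\) with \(\QQ(y)(x)^r\), so that \(\partial_xv=dv/dx+Cv\) for a matrix \(C\). Choose \(c\in\QQ\) such that neither \(C\) nor \(g\) has a pole at \(x=c\). For a vector \(h\) of polynomials in \(x\), the value of \(\partial_x^{j+1}h\) at \(c\) is \(h^{(j+1)}(c)\) plus a linear expression in \(h(c),\dots,h^{(j)}(c)\). Starting from \(h(c)=0\), we can therefore choose \(h'(c),\dots,h^{(r)}(c)\) successively so that the values at \(c\) of \(\tilde g,\partial_x\tilde g,\dots,\partial_x^{r-1}\tilde g\) are the standard basis vectors. These \(r\) elements are then a basis of \(\mathcal M_W\).
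\end{proof}

\begin{theorem}\label{thm:reduction}
Fix \(d\ge3\). Given a polynomial \(\Phi\) with integer coefficients, one can compute the annihilator of a \(\partial\)-finite function \(f(t,x_1,\dots,x_d)\) that has a telescoper if and only if \(\Phi\) has a rational zero.
\end{theorem}

\begin{proof}
Take \(W\) as in Lemma~\ref{lem:encoding} and \(\tilde g\) as in Lemma~\ref{lem:cyclic}. Let \(M=K\otimes_{\QQ(x,y)}\mathcal M_W\), where \(S\) and \(\partial_3,\dots,\partial_d\) act on the first factor only, and let
\begin{equation}\label{eq:integrand}
f=\frac{\tilde g}{(x_3-t)\,x_4\cdots x_d}.
\end{equation}
The operator \(S\) is bijective on \(M\). We have \(Rf=M\), because \(Rf\) contains \(\tilde g\). The matrices of \(M\) are explicit, so the annihilator of \(f\) can be computed.

Since \(\QQ(x,y)\subset A\), we have \(\Lambda_p=A_p\otimes\mathcal M_W\) for every moving prime \(p\). Thus \(f\in\Lambda_p\) unless \(p=x_3-t\). For this prime, with \(x_3\) as the distinguished variable,
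\[
M_p=F(x,y,x_4,\dots,x_d)\otimes\mathcal M_W,\qquad\Res_pf=\frac{\tilde g}{x_4\cdots x_d}.
\]
By Theorem~\ref{thm:criterion}, \(f\) has a telescoper if and only if this element is exact.

For \(j\ge4\), taking the coefficient of \(x_j^{-1}\) in the Laurent expansion at \(x_j=0\) kills the image of \(\partial_j\) and commutes with the other derivations. So if \(\Res_pf\) is exact, then \(\tilde g\) is exact in \(F(x,y)\otimes\mathcal M_W\). The converse is clear. As \(\tilde g-g\) is exact, Lemma~\ref{lem:encoding} finishes the proof.
\end{proof}

We now use the negative solution of Hilbert's tenth problem over the rationals. It is the main theorem of \cite{OAI26}, and it also follows from the Diophantine definition of \(\ZZ\) in \(\QQ\) given by Bhargava and Burungale \cite{BB26}.

\begin{theorem}[\cite{OAI26, BB26}]\label{thm:h10}
No algorithm decides whether a polynomial with integer coefficients, in an arbitrary number of unknowns, has a rational zero.
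\end{theorem}

Theorems~\ref{thm:algorithm}, \ref{thm:reduction} and \ref{thm:h10} together give the exact threshold.

\begin{corollary}\label{cor:threshold}
For the shift and for the \(q\)-shift, the existence of telescopers for \(\partial\)-finite functions with \(d\) integration variables is decidable if and only if \(d\le2\).
\end{corollary}

The same construction limits what can be computed for double integrals.

\begin{corollary}\label{cor:minimal}
For \(d=2\), no algorithm computes the minimal order of a telescoper of a \(\partial\)-finite function, even if a telescoper of order one is supplied with the input.
\end{corollary}

\begin{proof}
The element \(\tilde g\) generates \(K\otimes\mathcal M_W\) and has the telescoper \(S-1\). It has a telescoper of order zero if and only if it is exact. By Lemma~\ref{lem:encoding}, this happens if and only if \(\Phi\) has a rational zero. Now apply Theorem~\ref{thm:h10}.
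\end{proof}

\begin{remark}
The construction depends on the freedom to choose \(W\), and so on modules that are not semisimple. It gives no information on Picard's problem of deciding whether a \emph{rational} function of several variables is exact, for which we refer to \cite{CCW26}.
\end{remark}

\subsection{Examples}

We end with one instance of Algorithm~\ref{alg} and two instances of the constructions above. In all of them \(k=\QQ\) and \(\sigma(t)=t+1\).

\begin{example}
Let \(J_t\) be the Bessel function of the first kind, let \(d=2\), and consider
\[
f_m=\frac{y^{t+m}J_t(x)}{y-tx},\qquad m=0,1.
\]
The module has the basis \(y^tJ_t(x),\,y^tJ_t'(x)\), and the only moving prime to be tested is \(p=y-tx\). Here \(\delta_1=\partial_x+t\partial_y\). The class \(v\) of \(y^tJ_t(x)\) and its derivative \(v'=\delta_1v\) form a basis of \(M_p\) over \(F(x)\), with
\[
xv''+(1-2t)v'+xv=0,\qquad\Res_pf_m=(tx)^mv.
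\]
Since \(xv=(2tv-xv')'\), the function \(f_1\) has a telescoper.

On the other hand, an identity \(v=(av+bv')'\) with \(a,b\in F(x)\) forces
\[
xa''+(2t-1)a'+xa=2t-1.
\]
A solution \(a\) can have a finite pole only at \(x=0\), and a pole of order \(\nu\) there would require \(\nu+2=2t\). A polynomial solution is excluded by degree. Hence \(f_0\) has no telescoper, although it has the same moving pole as \(f_1\).
\end{example}

\begin{example}
For \(N=1\) and \(a=1\), the function \(\xi\) of Lemma~\ref{lem:addition} can be taken to be twice the slope of the chord:
\[
(u_0+u_1)^2\,\theta_1=-d\Big(2\,\frac{w_1-w_0}{X_1-X_0}\,(u_0+u_1)^2\,(\omega_0+\omega_1)\Big).
\]
The primitive has a pole along the curve \(\pi_0+\pi_1=0\), which is singular neither for the form nor for the module.
\end{example}

\begin{example}
Let \(\Phi=z_1^2-c\) with \(c\in\ZZ\). Then \(N=3\), and \(W\) consists of the quadratic forms \(\sum_{i,j=0}^3c_{ij}u_iu_j\), with \(c_{ij}=c_{ji}\), such that
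\[
c_{02}=c_{11},\qquad c_{33}=c\cdot c_{22}.
\]
The corresponding integrand \eqref{eq:integrand} has a telescoper if and only if \(c\) is a perfect square.
\end{example}

\end{document}
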